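# A short proof of Kustermans' theorem on the universal C\*-completion of an algebraic quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustermans proved that the enveloping C\*-algebra of an algebraic quantum group is a C\*-algebraic quantum group whose Haar weights may fail to be faithful. We prove this directly from the algebraic identities. We do not use the reduced quantum group, left Hilbert algebras or Tomita–Takesaki theory. The Haar weight is defined by one formula, and its invariance comes down to the Cauchy–Schwarz inequality.

## 1. The theorem

We write $\odot$ for algebraic tensor products, $\otimes$ for minimal C\*-tensor products, and $\chi$ for the flip.

An *algebraic quantum group* consists of a nondegenerate \*-algebra $A$, a nondegenerate coassociative \*-homomorphism $\Delta:A\to M(A\odot A)$, and a positive functional $\varphi\ne0$. One requires that $a\otimes b\mapsto\Delta(a)(1\otimes b)$ and $a\otimes b\mapsto\Delta(a)(b\otimes1)$ be bijections of $A\odot A$, and that $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$.

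Like [K1], we start from the following purely algebraic facts ([V1, V2]; see [DVZ] for local units).

**(A1)** There is a counit $\varepsilon$, which is a \*-character, and an antipode $S$, which is an anti-automorphism. They satisfy $S(S(a)^*)^*=a$, $\varepsilon S=\varepsilon$ and $\Delta S=\chi(S\otimes S)\Delta$. Every finite subset of $A$ has a two-sided local unit in $A$.

**(A2)** We have $\varphi(a^*a)>0$ for $a\neq0$, and
$$S\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)).$$

**(A3)** Put $\psi=\varphi S$. There are automorphisms $\rho,\rho'$ commuting with $S^2$ such that
$$\varphi(ab)=\varphi(b\rho(a)),\quad \psi(ab)=\psi(b\rho'(a)),\quad \varphi\rho=\varphi,\quad \rho(a^*)=\rho^{-1}(a)^*,$$
$$S\rho'=\rho^{-1}S,\quad \Delta\rho=(S^2\otimes\rho)\Delta,\quad \Delta\rho'=(\rho'\otimes S^{-2})\Delta .$$

**(A4)** There are an invertible $\delta=\delta^*\in M(A)$ and a scalar $\mu$ with $|\mu|=1$ such that
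$$(\varphi\otimes\iota)\Delta(a)=\varphi(a)\delta,\quad \Delta(\delta)=\delta\otimes\delta,\quad \varepsilon(\delta)=1,\quad S(\delta)=\delta^{-1},$$
$$\psi(a)=\varphi(a\delta),\quad \rho'(a)=\delta\rho(a)\delta^{-1},\quad \varphi S^2=\mu\varphi,\quad \rho(\delta)=\mu^{-1}\delta .$$

As in [K1], a densely defined lower semicontinuous weight $\phi$ is *KMS* for a one-parameter group $\sigma$ if it is $\sigma$-invariant and $\phi(x^*x)=\phi(\sigma_{i/2}(x)\sigma_{i/2}(x)^*)$ for all $x\in D(\sigma_{i/2})$. We put $\mathcal N_\phi=\{x:\phi(x^*x)<\infty\}$.

**Theorem 1.** *Let $(A,\Delta,\varphi)$ be an algebraic quantum group.*

**(a)** *$A$ has a greatest C\*-seminorm, and it is a norm. Let $A_u$ be the completion. Then $\Delta$ extends to a nondegenerate coassociative \*-homomorphism $A_u\to M(A_u\otimes A_u)$, and $\varepsilon$ extends to a counit. The spans of $\Delta(A_u)(1\otimes A_u)$ and $\Delta(A_u)(A_u\otimes1)$ are dense subspaces of $A_u\otimes A_u$.*

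**(b)** *$A_u$ has commuting norm-continuous one-parameter groups $\sigma,\sigma',\tau$ and an involutive \*-anti-automorphism $R$. Elements of $A$ are analytic for these groups. On $A$ we have $\sigma_{-i}=\rho$, $\sigma'_{-i}=\rho'$, $\tau_{-i}=S^2$ and $S=R\tau_{-i/2}$. Moreover,*
$$R\tau_t=\tau_tR,\qquad R\sigma'_t=\sigma_{-t}R,\qquad \Delta R=\chi(R\otimes R)\Delta,$$
$$\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad \Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta .$$

**(c)** *$\varphi$ and $\psi$ extend to KMS weights $\varphi_u$ and $\psi_u=\varphi_uR$, with modular groups $\sigma$ and $\sigma'$. The algebra $A$ is a core for their GNS maps. Both weights are invariant under $\sigma$, $\sigma'$ and $\tau$; in particular they commute.*

**(d)** *$\delta$ extends to a strictly positive element $\delta_u$ affiliated with $A_u$, and $A$ is a core for every $\delta_u^z$. It is fixed by $\sigma,\sigma',\tau$, and*
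$$\Delta(\delta_u)=\delta_u\otimes\delta_u,\quad R(\delta_u)=\delta_u^{-1},\quad \sigma'_t=\delta_u^{it}\sigma_t(\cdot)\delta_u^{-it},\quad \psi_u=(\varphi_u)_{\delta_u}.$$

**(e)** *For all $y\in A_u^+$ and all positive $\omega\in A_u^*$, with the convention $0\cdot\infty=0$,*
$$\varphi_u((\omega\otimes\iota)\Delta y)=\varphi_u(y)\,\omega(1),\qquad \psi_u((\iota\otimes\omega)\Delta y)=\psi_u(y)\,\omega(1),$$
$$\varphi_u((\iota\otimes\omega)\Delta y)=\varphi_u(y)\,\omega(\delta_u).$$
*When the relevant weight is finite on $y$, the corresponding identities hold for the slice weights of [K1]:*
$$(\iota\otimes\varphi_u)\Delta y=\varphi_u(y)1,\quad (\psi_u\otimes\iota)\Delta y=\psi_u(y)1,\quad (\varphi_u\otimes\iota)\Delta y=\varphi_u(y)\delta_u .$$

**(f)** *If $a,b\in\mathcal N_{\varphi_u}$, and $\omega,\omega'\in A_u^*$ satisfy $\omega'=\omega S$ on $A$, then both sides of the following identity are defined and*
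$$\varphi_u\big(b^*\,(\omega\otimes\iota)\Delta(a)\big)=\varphi_u\big((\omega'\otimes\iota)(\Delta(b^*))\,a\big).$$

**(g)** *Let $\pi$ be the GNS representation of $\varphi_u$. All this structure, except possibly $\varepsilon$, descends to $A_r=\pi(A_u)$, where the weights are faithful.*

In particular, $A_u$ satisfies the Masuda–Nakagami–Woronowicz axioms listed in [K1], apart from faithfulness.

### Previous proofs, and what is new

Theorem 1 is due to Kustermans [K1], who had to allow a scaling constant. His proof starts from the reduced quantum group of Kustermans and Van Daele [KVD], and lifts its structure to $A_u$ one object at a time. In [K2] he carried out such a lifting for all locally compact quantum groups.

De Commer and Van Daele [DV] later showed that $S^2$, $\rho$ and multiplication by $\delta$ are diagonalizable, and that the scaling constant is $1$. This makes (b) easy, but it does not give the weights. The simplest treatment of the weights that I know is Van Daele's [V3, V4], which covers the reduced case. It calls their construction and invariance "the harder part", and uses left Hilbert algebras, developed in two appendices. The bornological version [RY] adapts the argument of [KVD].

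What is new here is the proof, not the statement. Three steps replace both the Hilbert algebra theory and the lifting:

1. $A$ has local units that are positive contractions fixed by $\rho$ and $\rho'$ (Lemma 3).
2. Consequently the formula $\varphi_u(x^*x)^{1/2}=\sup\{|\varphi(x^*a)|:a\in A,\ \varphi(a^*a)\le1\}$ defines a KMS weight with core $A$ (§4).
3. One Cauchy–Schwarz estimate gives both left invariance and the formula involving $\delta_u$, on all positive elements (§5).

For completeness, §3 includes a proof of the diagonalization result of [DV]. Thus Theorem 1 uses only (A1)–(A4) and standard C\*-algebra theory. In §6 we also deduce the correspondences for corepresentations and automorphisms announced in the introduction of [K1].

## 2. The completion: proof of (a)

Give $A$ the inner product $\langle a,b\rangle=\varphi(b^*a)$, with norm $\|\cdot\|_2$. Let $\Lambda:A\to H$ be the inclusion into the Hilbert space completion. We use the familiar fact that coefficients of a unitary corepresentation are bounded, in the following algebraic form.

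The elements
$$a=(\iota\otimes\varphi)((1\otimes c^*)\Delta(b)),\qquad \|b\|_2=\|c\|_2=1,$$
span $A$. Fix one of them. For $d\in A$, write $w=\Delta(b)(d\otimes1)=\sum_jd_j\otimes c_j$ with the $c_j$ orthonormal and $c_1=c$. Then $d_1=ad$, and left invariance applied to $w^*w$ gives
$$d^*d=(ad)^*(ad)+\sum_{j\ge2}d_j^*d_j. \tag{1}$$

For any C\*-seminorm $p$, (1) gives $p(ad)\le p(d)$. Taking $d=a^*$ yields $p(a)\le1$. So the supremum of all C\*-seminorms is finite on $A$.

Applying $\varphi$ to (1) gives $\|ad\|_2\le\|d\|_2$. So left multiplication defines a \*-representation $\pi:A\to B(H)$. It is injective, so the supremum is a norm, and $\pi$ extends to $A_u$.

Every $z\in A\odot A$ has the form $\sum\Delta(p_j)(q_j\otimes1)$, so $z=\Delta(d)z$ for a suitable local unit $d$. Apply $z^*\Delta(\cdot)z$ to (1). We obtain $\|\Delta(a)z\|\le\|z\|$ in $A_u\otimes A_u$. Hence $\Delta$ defines a \*-homomorphism $A\to M(A_u\otimes A_u)$.

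By universality, $\Delta$ and $\varepsilon$ extend to $A_u$. The other claims in (a) follow from their algebraic versions by continuity. ∎

## 3. Eigenvectors and local units

Put $La=\delta a$ and $L'a=a\delta$.

**Lemma 2** (De Commer–Van Daele). *We have $\mu=1$, and $\psi$ is positive. The algebra $A$ is spanned by joint eigenvectors of $L,L',\rho,S^2$, with strictly positive eigenvalues.*

*Proof* (following [DV, V3, V4]). Call a linear bijection *locally finite* if every vector lies in a finite-dimensional invariant subspace. This property passes to inverses, to commuting products, and from $T^2$ to $T$. It suffices to show that the four maps commute, are positive definite and are locally finite. Fix $c$ with $\|c\|_2=1$, and let $a\ne0$.

Write $a\otimes c^*c=\sum\Delta(p_j)(q_j\otimes1)$. Multiply on the left by $\Delta(\delta^{2n})$ and apply $\iota\otimes\varphi$:
$$\varphi(\delta^{2n}c^*c)\,\delta^{2n}a=\sum\varphi(\delta^{2n}p_j)\,q_j .$$
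The scalar on the left is $\mu^{-n}\|c\delta^n\|_2^2\ne0$, so $L$ is locally finite. Also $\langle La,a\rangle=(\varphi\otimes\varphi)(z^*z)>0$, where $z=\Delta(c)(1\otimes a)$. Thus $L$ is diagonalizable with positive eigenvalues. Applying the involution, so is $L'$.

If $\delta a=\lambda a$, then $\delta\rho(a)=\mu\lambda\rho(a)$. Hence $\mu>0$, that is, $\mu=1$. Now $\rho(\delta)=\delta=S^2(\delta)$, so the four maps commute. Also $L'$ is symmetric, hence positive definite. Therefore
$$\psi(a^*a)=\langle L'a,a\rangle>0,\quad \langle\rho a,a\rangle=\varphi(aa^*)>0,\quad \langle S^2a,a\rangle=\psi(S(a)S(a)^*)>0 .$$

Put $\kappa=S^{-2}\rho$ and $\kappa'=S^2\rho'$. Both are symmetric. By (A3), $\Delta\kappa=(\iota\otimes\kappa)\Delta$ and $\Delta\kappa'=(\kappa'\otimes\iota)\Delta$. Applying the counit gives $\kappa=(\iota\otimes\varepsilon\rho)\Delta$ and $\kappa'=(\varepsilon\rho\otimes\iota)\Delta$. By coassociativity, $(\kappa\otimes\kappa'^{-1})\Delta=\Delta$.

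Now write $a\otimes c=\sum\Delta(p_j)(1\otimes q_j)$. Apply $(\kappa\otimes\kappa'^{-1})^{2n}$ and then $\iota\otimes\varphi(c^*\,\cdot)$:
$$\|\kappa'^{-n}c\|_2^2\ \kappa^{2n}a=\sum(\iota\otimes\varphi)\big((1\otimes c^*)\Delta(p_j)(1\otimes\kappa'^{-2n}q_j)\big).$$
The right side stays in the span of the first legs of the finitely many tensors $(1\otimes c^*)\Delta(p_j)$. So $\kappa$ is locally finite. The same then holds successively for $\kappa'=S^{-1}\kappa^{-1}S$, for $\rho^2=\kappa\kappa'L^{-1}L'$, for $\rho$, and for $S^2=\rho\kappa^{-1}$. ∎

**Proof of (b).** Using the eigenvectors, define on $A$
$$\sigma_z=\rho^{iz},\qquad \sigma'_z=(\rho')^{iz},\qquad \tau_z=(S^2)^{iz},\qquad R=S\tau_{i/2}.$$

Suppose $T_1,T_2$ are diagonalizable with positive eigenvalues and $\Phi T_1=T_2\Phi$. Then $\Phi T_1^z=T_2^z\Phi$, with $\bar z$ on the right if $\Phi$ is antilinear. Apply this with $\Phi$ equal to the product, the involution, $S$, and the map $a\otimes b\mapsto\Delta(a)(1\otimes b)$. For example, the last map intertwines $\rho\otimes\rho$ with $S^2\otimes\rho$.

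We find that each group consists of automorphisms, that $\sigma_z(a)^*=\sigma_{\bar z}(a^*)$ and likewise for $\sigma',\tau$, and that the displayed relations in (b) hold on $A$. Also $R^2=S^2\tau_i=\iota$ and $R(a)^*=S^{-1}\tau_{-i/2}(a^*)=R(a^*)$.

Every \*-automorphism or \*-anti-automorphism of $A$ preserves the greatest C\*-norm, so it extends to $A_u$. Continuity and analyticity are evident on eigenvectors. ∎

Taking $\Phi=\varphi$ shows that all three groups preserve $\varphi$. Hence $\varphi R=\psi$, and they preserve $\psi$ too.

We shall also use that $A$ is a core for $\sigma_{i/2}$. Indeed, average $\sigma_t$ against Gaussians concentrating at $0$. The resulting operators $G_n$ preserve $A$, each $\sigma_{i/2}G_n$ is bounded, and $G_nx\to x$ in graph norm for $x\in D(\sigma_{i/2})$.

**Proof of (d), except for its last identity.** If $a\delta=\lambda a$, $\delta b=\lambda'b$ and $ab\ne0$, then $\lambda=\lambda'$. So each function $h$ on $(0,\infty)$ defines a multiplier $h(\delta)=(h(L),h(L'))$ of $A$.

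In particular we get mutually orthogonal spectral projections $P_\lambda\in M(A)$. They extend to $M(A_u)$ and sum strictly to $1$. On the Hilbert module $A_u=\bigoplus_\lambda P_\lambda A_u$, let $\delta_u$ be the diagonal operator $\bigoplus_\lambda\lambda$. It is strictly positive and affiliated with $A_u$. Since $P_\lambda A$ is dense in $P_\lambda A_u$, the algebra $A$ is a core for every power. For positive $\omega$, the symbol $\omega(\delta_u)$ means $\sum\lambda\,\omega(P_\lambda)\in[0,\infty]$.

The identities in question amount to identities for the unitaries $\delta^{it}$. These hold in $M(A)$ by the intertwining principle above, and extend by continuity. ∎

Let
$$E=\{e\in A:\ 0\le e\le1\text{ in }A_u,\ \ \rho(e)=\rho'(e)=e\}.$$
Elements of $E$ commute with $\delta$, hence with every $h(\delta)$. Also $R(E)=E$.

**Lemma 3.** *Every finite set $F\subset A$ has a two-sided local unit $e_F\in E$.*

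*Proof.* We may assume that $F=F^*$ and that $F$ consists of joint eigenvectors of $\rho$ and $\rho'$. The joint eigenspaces grade the algebra $A$. So the component $f$ of a local unit in the joint fixed space is again a local unit for $F$. Then so is $h=f^*f$. For an integer $n\ge\max(1,\|h\|)$, put
$$p(s)=s\Big(1+\frac{1-s}{n}\Big)^n .$$
Then $p(0)=0$, $p(1)=1$, and $0\le p(s)\le s\exp(1-s)\le1$ on $[0,n]$. Take $e_F=p(h)$. ∎

The net $(e_F)$ is an approximate unit of $A_u$.

## 4. The Haar weights: proof of (c)

Extending a functional along local units is a familiar device for traces; see for example [S, Prop. 2.2]. Lemma 3 makes it available for $\varphi$.

**Two estimates.** For $a\in A$ put $a^\sharp=\sigma_{i/2}(a)^*$. This is an antilinear involution. It is isometric, since by (A3)
$$\|a^\sharp\|_2^2=\varphi(\sigma_{i/2}(a)\sigma_{-i/2}(a^*))=\varphi(\sigma_{-i/2}(a^*a))=\|a\|_2^2 .$$
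For $e\in E$ it follows that $\|ae\|_2=\|ea^\sharp\|_2\le\|a\|_2$. So $r(e)\Lambda a=\Lambda(ae)$ defines a contraction on $H$. It is self-adjoint because $\rho(e)=e$, and $r(e_F)\to1$ strongly.

For $x,a\in A$ and $e\in E$, we have
$$\varphi(x^*ae)=\varphi(ex^*a)=\langle\Lambda a,\pi(x)\Lambda e\rangle .$$
Choosing $e$ with $ae=a$ shows that $\hat a=\varphi(\,\cdot\,a)$ extends to a bounded functional on $A_u$. Thus
$$\widehat{ae}(x^*)=\langle\Lambda a,\pi(x)\Lambda e\rangle\qquad(x\in A_u,\ a\in A,\ e\in E). \tag{2}$$

**Definition of the weight.** Extend $\|\cdot\|_2$ to $A_u$ by
$$\|x\|_2=\sup\{|\hat a(x^*)|:\ a\in A,\ \|a\|_2\le1\}\in[0,\infty]. \tag{3}$$
Since $\|ae\|_2\le\|a\|_2$, formula (2) gives $\|\pi(x)\Lambda e\|\le\|x\|_2$. Since $ae_F=a$ eventually, it also gives $\|x\|_2\le\liminf_F\|\pi(x)\Lambda e_F\|$.

So the positive functionals $\varphi_e=\langle\pi(\cdot)\Lambda e,\Lambda e\rangle$ allow us to define
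$$\varphi_u(x^*x):=\|x\|_2^2=\sup_{e\in E}\varphi_e(x^*x)=\lim_F\varphi_{e_F}(x^*x). \tag{4}$$
Being a limit of positive functionals, $\varphi_u$ is a weight. Being a supremum, it is lower semicontinuous. Since $A$ is spanned by elements $a^*a$, it is densely defined and extends $\varphi$. By (3), it is invariant under every \*-automorphism of $A$ that preserves $\varphi$, in particular under $\sigma,\sigma',\tau$.

**The GNS map and its core.** For $x\in\mathcal N_{\varphi_u}$, the Riesz theorem gives a vector $\Lambda_ux$, of norm $\|x\|_2$, such that $\hat a(x^*)=\langle\Lambda a,\Lambda_ux\rangle$ for all $a\in A$. The map $\Lambda_u$ is linear, closed, and extends $\Lambda$. By (2), $\pi(x)\Lambda e=r(e)\Lambda_ux$. Hence
$$\Lambda_ux=\lim_F\pi(x)\Lambda e_F. \tag{5}$$
It follows that $\Lambda_u(yx)=\pi(y)\Lambda_ux$. So $(H,\pi,\Lambda_u)$ is a GNS construction for $\varphi_u$.

By (5), $xe_F\to x$ in the graph norm of $\Lambda_u$. If $a_n\in A$ and $a_n\to x$ in norm, then $a_ne_F\to xe_F$ in graph norm. So $A$ is a core.

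**The KMS condition.** Because $\sharp$ is antiunitary,
$$\widehat{a^\sharp}\big(\sigma_{i/2}(x)\big)=\overline{\hat a(x^*)}\qquad(a,x\in A).$$
This extends to $x\in D(\sigma_{i/2})$, since $A$ is a core for $\sigma_{i/2}$. Taking suprema in (3) gives $\|\sigma_{i/2}(x)^*\|_2=\|x\|_2$, which is the KMS condition.

**The right weight.** Put $\Gamma a=\Lambda(a\delta^{1/2})$. Then $\langle\Gamma a,\Gamma b\rangle=\psi(b^*a)$ and $\Gamma(ab)=\pi(a)\Gamma b$. So the construction above applies to $(\psi,\sigma',\Gamma)$, with the same $\pi$ and $E$. It gives a KMS weight $\psi_u$ with GNS map $\Gamma_u$. For $a\in A$ we have $\varphi(eR(a)e)=\psi(R(e)aR(e))$. By (4), $\psi_u=\varphi_uR$, and so $\psi_u$ is also invariant under the three groups. ∎

**The last identity of (d).** By definition [K4], the GNS map of $(\varphi_u)_{\delta_u}$ is the closure of $x\mapsto\Lambda_uy$. Here $x\in A_u$ ranges over the elements for which $x\delta_u^{1/2}$ extends to some $y\in\mathcal N_{\varphi_u}$. For such $x$, and $e\in E$,
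$$\pi(x)\Gamma e=\Lambda_u(x\delta^{1/2}e)=\pi(y)\Lambda e .$$
By (4) and (5), $x\in\mathcal N_{\psi_u}$ and $\Gamma_ux=\Lambda_uy$. These elements $x$ include the core $A$ of $\Gamma_u$. So the closure is $\Gamma_u$. ∎

## 5. Invariance: proof of (e), (f), (g)

**Proof of (e).** Let $(D,g)$ be either $(\chi\Delta,1)$ or $(\Delta,\delta_u)$. In both cases
$$(\varphi\otimes\iota)(D(a)(1\otimes b))=\varphi(a)\,gb\qquad(a,b\in A).$$
Let $\omega\ne0$ be positive. Then $\omega(g)>0$. Elements $f\in E$ commute with the $P_\lambda$, and $e_F\to1$ strictly. Hence
$$0\le fgf\le gf,\qquad \omega(g)=\sup_{f\in E}\omega(gf).$$
The map $(\iota\otimes\omega)D$ sends $A_u$ into itself, by (a) and the norm convergence $\omega(\cdot\,e_F)\to\omega$. For $x\in A_u$ put
$$I(x)=\varphi_u\big((\iota\otimes\omega)D(x^*x)\big)=\sup_{e\in E}\,(\varphi_e\otimes\omega)D(x^*x).$$
We claim that $I(x)=\|x\|_2^2\,\omega(g)$.

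Let $a\in A$ and $f\in E$, and put $z=D(a)(1\otimes f)\in A\odot A$. For each $e\in E$, the functional $\varphi-\varphi_e$ is positive on $A$. Therefore
$$(\varphi_e\otimes\omega)(z^*z)\le(\varphi\otimes\omega)(z^*z)=\|a\|_2^2\,\omega(fgf)\le\|a\|_2^2\,\omega(gf). \tag{6}$$

*Upper bound.* We may assume $\|x\|_2<\infty$. Since $A$ is a core, the inequality between the two ends of (6) persists with $x$ in place of $a$. Let $f=e_F\to1$, and then take the supremum over $e$. This gives $I(x)\le\|x\|_2^2\,\omega(g)$.

*Lower bound.* Choose $e\in E$ with $z(e\otimes1)=z$. On $A$ we have $\varphi_e=\varphi(\cdot\,e^2)$. So for $x\in A$,
$$(\varphi_e\otimes\omega)(D(x^*)z)=(\varphi\otimes\omega)(D(x^*a)(1\otimes f))=\hat a(x^*)\,\omega(gf).$$
The element $e$ does not depend on $x$. Hence the two ends agree for every $x\in A_u$, by norm continuity. Cauchy–Schwarz and (6) now give
$$|\hat a(x^*)|^2\,\omega(gf)^2\le I(x)\,\|a\|_2^2\,\omega(gf).$$
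Cancel $\omega(gf)$ when it is nonzero, and take suprema over $\|a\|_2\le1$ and over $f$. By (3), $\|x\|_2^2\,\omega(g)\le I(x)$.

This proves both scalar formulas for $\varphi_u$. The formula for $\psi_u$ follows by applying $R$.

*Slice weights.* In [K1] these are limits along the directed set
$$\mathcal G=\{t\eta:\ 0<t<1,\ \eta\in A_u^*,\ 0\le\eta\le\varphi_u\},$$
whose supremum is $\varphi_u$ by (4). As in [KV], we use Dini's theorem on the quasi-state space: an increasing net in $A_u^+$ converges in norm to $c\in A_u$ as soon as it converges to $c$ under every positive functional.

Let $\varphi_u(y)<\infty$, and put $m_\eta=(\eta\otimes\iota)D(y)$ for $\eta\in\mathcal G$. For $b\in A_u$, apply the scalar formula to $\omega(b^*\cdot\,b)$.

If $g=1$, Dini's theorem gives $b^*m_\eta b\to\varphi_u(y)b^*b$ in norm. Since $0\le m_\eta\le\varphi_u(y)1$, this means $m_\eta\to\varphi_u(y)1$ strictly. That is the first slice identity, and $R$ gives the second.

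If $g=\delta_u$, then $b^*m_\eta b$ and the finite partial sums of $\varphi_u(y)\sum\lambda\,b^*P_\lambda b$ have the same supremum under every positive functional. So one net converges in norm exactly when the other does, and the limits agree. For $\varphi_u(y)=0$, both vanish. Otherwise they converge exactly when $b\in D(\delta_u^{1/2})$, with limit
$$\varphi_u(y)\,(\delta_u^{1/2}b)^*(\delta_u^{1/2}b).$$
In [K1] the unbounded slice is $T^*T$, where $T$ has this convergence domain and $\langle Tb,Tb\rangle$ is this limit. Hence $T^*T=\varphi_u(y)\delta_u$. In particular $1+T^*T$ is onto, which is the regularity required there. ∎

**Proof of (f).** Put $T_\omega=(\omega\otimes\iota)\Delta$. For a state $\omega$ we have $T_\omega(x)^*T_\omega(x)\le T_\omega(x^*x)$, so (e) gives $\|T_\omega x\|_2\le\|x\|_2$. By linearity, every $T_\omega$ preserves $\mathcal N_{\varphi_u}$ and is bounded for $\|\cdot\|_2$.

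Write $\bar\nu(x)=\overline{\nu(x^*)}$. The two sides of (f) are $\langle\Lambda_uT_\omega a,\Lambda_ub\rangle$ and $\langle\Lambda_ua,\Lambda_uT_{\overline{\omega'}}\,b\rangle$. They agree for $a,b\in A$ by (A2), and hence in general by $\|\cdot\|_2$-density. ∎

**Proof of (g).** We have $\langle\pi(\cdot)\Lambda a,\Lambda b\rangle=\widehat{a\rho(b^*)}$. Together with (3) and (4), this gives
$$\ker\pi=\{x:\varphi_u(x^*x)=0\}=\{x:\hat a(x)=0\text{ for all }a\in A\}. \tag{7}$$
The first equality holds for $\psi_u$ too. So $\ker\pi$ is preserved by $\sigma,\sigma',\tau$ and $R$. By (e), it is also preserved by all maps $(\omega\otimes\iota)\Delta$ and $(\iota\otimes\omega)\Delta$. Thus $(\iota\otimes\pi)\Delta$ vanishes on $\ker\pi$, and $\Delta$ descends.

The constructions of the weights and of $\delta_u$, and the proofs above, now apply verbatim in $A_r$. By (7) the weights are faithful there. This completes the proof of Theorem 1. ∎

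## 6. Corepresentations and automorphisms

This section also uses algebraic duality ([V2, K3]; see also [MRT, §3.1]).

The space $\hat A=\{\hat a:a\in A\}$ has product $\nu\omega=(\nu\otimes\omega)\Delta$, involution $\omega^*=\bar\omega S$, and a coproduct $\hat\Delta$ dual to the product of $A$. Since $\psi$ is positive, $\hat A$ is again an algebraic quantum group. Its dual is $A$. There is a unitary $X\in M(A\odot\hat A)$ with
$$(\Delta\otimes\iota)X=X_{13}X_{23},\qquad(\iota\otimes\hat\Delta)X=X_{12}X_{13}.$$
For $a\in A$, $\omega\in\hat A$ and any linear functional $\nu$ on $A$, it satisfies
$$(\nu\otimes\iota)(X(a\otimes\omega))=\nu(\cdot\,a)\,\omega,\qquad(\nu\otimes\iota)(X^*(a\otimes\omega))=\nu(S(\cdot)a)\,\omega. \tag{8}$$
The flip of $X$ plays the same role for $\hat A$. Being unitary, $X$ extends to an element $\mathcal U\in M(A_u\otimes\hat A_u)$.

Let $B$ be $A_u$ or $A_r$, and let $\mathcal U_B$ be the image of $\mathcal U$ in $M(B\otimes\hat A_u)$. A *corepresentation* of $B$ on a C\*-algebra $C$ is a unitary $U\in M(B\otimes C)$ with $(\Delta\otimes\iota)U=U_{13}U_{23}$. A *bi-automorphism* of $B$ is a pair $(\alpha,\beta)$ of \*-automorphisms with $\Delta\alpha=(\alpha\otimes\beta)\Delta$.

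**Theorem 4** (Kustermans).

**(a)** *The map $\theta\mapsto(\iota\otimes\theta)\mathcal U_B$ is a bijection from nondegenerate \*-homomorphisms $\hat A_u\to M(C)$ to corepresentations of $B$ on $C$. In particular, corepresentations of $A_r$ lift uniquely to $A_u$. For each corepresentation $U$ there is a dense \*-subalgebra $C_0\subset C$ with $U(A\odot C_0)=A\odot C_0=(A\odot C_0)U$.*

**(b)** *Bi-automorphisms of $A_u$ descend to $A_r$, and this is a bijection onto the bi-automorphisms of $A_r$.*

*Proof.* (a) Each $\theta$ gives a corepresentation. It can be recovered from it, since $(\omega\otimes\iota)\mathcal U_B=\omega$ for $\omega\in\hat A$.

Conversely, given $U$, put $\theta(\nu)=(\nu\otimes\iota)U$ for $\nu\in B^*$. This is multiplicative for convolution. Slicing with all $\nu\in B^*$ and using (8) gives
$$U\,(\iota\otimes\theta)(z)=(\iota\otimes\theta)(Xz)\qquad(z\in A\odot\hat A). \tag{9}$$
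For $0\ne\omega\in\hat A$, the map $\omega\otimes\iota$ sends the dense subspace $U(A\odot C)$ of $B\otimes C$ into the span of $\theta(\hat A)C$. So $\theta|_{\hat A}$ is nondegenerate.

By (9), $U^*(a\otimes\theta(\omega))=(\iota\otimes\theta)(X^*(a\otimes\omega))$. Given $\nu\in\hat A$, choose $a$ with $\bar\nu(\cdot\,a)=\bar\nu$ and slice with $\bar\nu$. This gives $\theta(\nu)^*\theta(\omega)=\theta(\nu^*)\theta(\omega)$. So $\theta|_{\hat A}$ is a \*-homomorphism, and it extends to $\hat A_u$.

By (9), $U=(\iota\otimes\theta)\mathcal U_B$, and $C_0=\operatorname{span}\theta(\hat A)C\theta(\hat A)$ has the required property.

(b) Write $\nu*x=(\iota\otimes\nu)\Delta(x)$. Products of sets below denote linear spans. If $a\otimes b=\sum\Delta(p_j)(q_j\otimes1)$, then
$$(\hat b*x)a=\sum\hat p_j(x)q_j .$$
This holds for $x\in A$ by left invariance, and for $x\in B$ by continuity. So, by (7),
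$$(\hat A*x)A\subset A,\quad\text{with equality if $x$ has nonzero image in }A_r. \tag{10}$$

For a bi-automorphism, coassociativity gives $(\alpha\otimes\Delta\beta)\Delta=(\alpha\otimes(\beta\otimes\beta)\Delta)\Delta$. Slicing the first leg yields $\Delta\beta=(\beta\otimes\beta)\Delta$. Hence $\gamma=\beta^{-1}\alpha$ satisfies $\Delta\gamma=(\gamma\otimes\iota)\Delta$.

*Descent.* Let $B=A_u$. Since $\nu*\alpha(x)=\alpha((\nu\circ\beta)*x)$, the proper ideal $\alpha(\ker\pi)$ is stable under all maps $\nu*\cdot$. It cannot contain $A$, so by (10) it lies in $\ker\pi$. The same applies to $\alpha^{-1}$ and $\beta^{\pm1}$. So the pair descends. It remains to lift $\gamma$ and $\beta$ uniquely.

*Lifting $\gamma$.* In either completion, $\gamma$ commutes with the maps $\nu*\cdot$. Since $A=\hat A*A$, (10) gives $\gamma(A)A=A$. Likewise $\gamma^{-1}(A)A=A$. Applying $\gamma$ to this and taking adjoints gives $\gamma(A)A=\gamma(A)$. Thus $\gamma(A)=A$, and universality gives a unique lift.

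*Lifting $\beta$.* We use the standard bicharacter argument (compare [K2, MRW]). Let $Y$ be the lift to $A_u$ of the corepresentation $(\beta\pi\otimes\iota)\mathcal U$. Uniqueness of lifts gives $(\iota\otimes\hat\Delta)Y=Y_{12}Y_{13}$. By (a) applied to $\hat A$, we have $Y=(\tilde\beta\otimes\iota)\mathcal U$ for a unique nondegenerate \*-homomorphism $\tilde\beta:A_u\to M(A_u)$.

By (a), $\tilde\beta$ is the unique nondegenerate \*-homomorphism satisfying $\pi\tilde\beta=\beta\pi$ and $\Delta\tilde\beta=(\tilde\beta\otimes\tilde\beta)\Delta$. This uniqueness shows that the lifts of $\beta$ and $\beta^{-1}$ are mutually inverse. So they are automorphisms. ∎

## References

- [DV] K. De Commer and A. Van Daele, *Multiplier Hopf algebras imbedded in locally compact quantum groups*, Rocky Mountain J. Math. 40 (2010); arXiv:math/0611872.
- [DVZ] B. Drabant, A. Van Daele and Y. Zhang, *Actions of multiplier Hopf algebras*, Comm. Algebra 27 (1999); arXiv:math/9803005.
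- [K1] J. Kustermans, *Universal C\*-algebraic quantum groups arising from algebraic quantum groups*, arXiv:funct-an/9704006.
- [K2] J. Kustermans, *Locally compact quantum groups in the universal setting*, Internat. J. Math. 12 (2001); arXiv:math/9902015.
- [K3] J. Kustermans, *Examining the dual of an algebraic quantum group*, arXiv:funct-an/9704004.
- [K4] J. Kustermans, *KMS-weights on C\*-algebras*, arXiv:funct-an/9704008.
- [KV] J. Kustermans and S. Vaes, *Weight theory for C\*-algebraic quantum groups*, arXiv:math/9901063.
- [KVD] J. Kustermans and A. Van Daele, *C\*-algebraic quantum groups arising from algebraic quantum groups*, Internat. J. Math. 8 (1997); arXiv:q-alg/9611023.
- [MRT] M. Müger, J. E. Roberts and L. Tuset, *Representations of algebraic quantum groups and reconstruction theorems for tensor categories*, Algebr. Represent. Theory 7 (2004); arXiv:math/0203206.
- [MRW] R. Meyer, S. Roy and S. L. Woronowicz, *Homomorphisms of quantum groups*, Münster J. Math. 5 (2012).
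- [RY] D. Rivet and R. Yuncken, *Bornological quantum groups as locally compact quantum groups*, arXiv:2106.02386.
- [S] Y. Suzuki, *Amenable actions on finite simple C\*-algebras arising from flows on Pimsner algebras*, arXiv:2305.13056.
- [V1] A. Van Daele, *Multiplier Hopf algebras*, Trans. Amer. Math. Soc. 342 (1994), 917–932.
- [V2] A. Van Daele, *An algebraic framework for group duality*, Adv. Math. 140 (1998), 323–366.
- [V3] A. Van Daele, *Algebraic quantum groups and duality II*, arXiv:2304.13482.
- [V4] A. Van Daele, *Algebraic quantum groups and duality III*, arXiv:2304.13523.
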